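# Polyhedral Clinching Auctions and the Core

Claude

*Autonomous unpublished manuscript*

## Abstract

Goel, Mirrokni and Paes Leme gave a truthful, individually rational and Pareto-optimal auction for bidders with public budgets in any polymatroidal environment. We strengthen Pareto optimality to membership in the **core**. A continuous version of their auction produces, for all real values, an outcome that no set of bidders can improve on by dealing separately with the seller. The auction is also group strategyproof.

We then prove a converse. A convex environment admits a group strategyproof Pareto-optimal auction under every choice of public quantity caps if and only if it is a scaled polymatroid. We also extend the core guarantee, in a slightly weaker form, to indivisible goods and to concave ability-to-pay constraints.

## 1 Introduction

When bidders have budgets, a truthful auction cannot maximize welfare, and Pareto optimality has become the usual substitute. Dobzinski, Lavi and Nisan [8] achieved it for identical items by adapting Ausubel's clinching auction [2]. Goel, Mirrokni and Paes Leme [13] achieved it for all polymatroids.

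Pareto optimality only protects an outcome against changes that hurt nobody. Giving an item to the highest bidder for free is Pareto-optimal, although the seller and the runner-up would gladly make a deal of their own. The standard requirement that excludes such deals is that the outcome lie in the core [3, 7]. Core selection often conflicts with truthfulness. With budgets, this already happens in assignment markets [4].

**Our Results and Techniques.** We show that there is no such conflict in the setting of [13]. For every scaled polymatroid and all public budgets, there is a deterministic, individually rational, group strategyproof auction whose outcome is always in the core (Theorem 3.5). Pareto optimality is the core condition for one coalition, the set of all bidders. The auction also dispenses with the price increment of [13], which has to be smaller than the gaps between distinct values.

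Earlier efficiency proofs study the tight sets of the final allocation. We instead write the revenue as an integral over the price clock. The most that a coalition can offer is bounded by a second integral, and the two integrands can be compared at each price.

Our second result shows that the hypothesis on the environment is exactly right when bidders may also have public quantity caps. Among all compact, convex, downward-closed environments, only scaled polymatroids admit group strategyproof Pareto-optimal auctions for all caps (Theorem 5.1). Appendix A of [13] sketches a limitation of this kind for two bidders and clinching auctions with a fixed price path. Our theorem covers any number of bidders and any deterministic mechanism. It does use caps, and we leave open whether varying the budgets alone suffices.

**Applications to Sponsored Search.** The AdWords polytope, with many keywords, many slots and one quality factor per advertiser, is a scaled polymatroid [13]. So in our auction no group of advertisers can offer the search engine a better deal. In particular, the revenue is at least the total that the losing advertisers would be willing and able to pay.

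**Other Related Work.** Pareto-optimal clinching auctions are known for matching constraints [10], concave ability-to-pay functions [14], two-sided markets [15] and indivisible goods [16]. To our knowledge, the core property has not been established for any of these, or for the auction of [8]. Without budgets, polymatroid clinching gives the VCG outcome [6], which is in the core when bidders are substitutes [3]. Truthful stable outcomes with budgets are known for unit-demand bidders under a genericity assumption [1].

We use several existing ideas. The clinching rule is that of [13], and continuous clocks for a single good appear in [5, 8]. Describing the state by promised allocation plus demand follows [16, 18]. The payment lower bounds in those two papers, which they use for liquid welfare, are the closest precedent for our core inequality. Group strategyproofness follows from the standard argument for clock auctions [12, 17].

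## 2 Core-Selecting Auctions for Polyhedral Environments

Let $N=[n]$. Bidder $i$ has a private value $v_i>0$ per unit and a public budget $0<B_i<\infty$. An *environment* is a compact, convex, downward-closed set $X\subseteq\mathbb R^n_+$. We write $x(S)=\sum_{i\in S}x_i$, and $e_i$ for the unit vectors.

An *outcome* is a pair $(x,p)$ with $x\in X$ and $p\le B$. It gives utilities $u_i=v_ix_i-p_i$ and revenue $R=p(N)$. An *auction* maps each $v$ to an outcome with $0\le p_i\le v_ix_i$. Thus individual rationality and budget feasibility are part of the definition. We ask for two further properties.

- *Group strategyproofness* (in the weak sense): no nonempty set of bidders can change their reports so that all of them strictly gain. For singletons, this is truthfulness.
- *Core selection:* no set $S\subseteq N$ blocks the outcome. Here $S$ *blocks* if there are $y\in X$ supported on $S$ and real payments $\pi_i\le B_i$ such that
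$$v_iy_i-\pi_i\ge u_i\quad(i\in S),\qquad \pi(S)\ge R,$$
with at least one of these inequalities strict.

The outcome is *Pareto-optimal*, as defined in [13], if $N$ does not block it.

### 2.1 Polymatroidal environments

Let $f$ be monotone and submodular with $f(\emptyset)=0$. Its polymatroid is
$$P=\{x\ge0:\ x(S)\le f(S)\text{ for all }S\}.$$
An environment $X$ is a *scaled polymatroid* if $\{(\gamma_ix_i)_i:x\in X\}$ is a polymatroid for some $\gamma\in\mathbb R^n_{>0}$.

Put $M=f(N)$, which we may assume is positive, and $g(A)=M-f(N\setminus A)$. A *base* is a point $b\in P$ with $b(N)=M$. Equivalently, $b(N)=M$ and $b(A)\ge g(A)$ for all $A$. For $z\in\mathbb R^n$ define
$$s_A(z)=z(A)-g(A),\qquad c_i(z)=\max_{A\ni i}\,\{g(A)-z(A\setminus i)\}.$$
Call $z$ *ample* if $s_A(z)\ge0$ for all $A$.

We think of $z_i$ as the most that bidder $i$ can still obtain, and of $c_i(z)$ as the amount she has clinched. The function $c_i$ is nonnegative, Lipschitz, nonincreasing and independent of $z_i$. Moreover,
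$$z_i-c_i(z)=\min_{A\ni i}s_A(z).\tag{1}$$

**Lemma 2.1.** *Let $z$ be ample and let $c=c(z)$.*

*(a) We have $c\le z$. Lowering one coordinate $z_i$ to any value at least $c_i$ leaves $z$ ample.*

*(b) If $z=c$, then $z$ is a base.*

*(c) For every $y\in P$ and $S\subseteq N$,*
$$\sum_{i\in S}\big(\min\{y_i,z_i\}-c_i\big)\le M-c(N).$$

**Proof.** Part (a) follows from (1).

For (b), the function $A\mapsto s_A(z)$ is submodular and nonnegative, so its zero sets are closed under union. By (1) they cover $N$, and hence $s_N(z)=0$.

For (c), choose a maximal $b\in P$ with $\min\{y,z\}\le b\le z$. The sets $T$ with $b(T)=f(T)$ are closed under union. Let $T$ be the largest. By maximality of $b$, we have $b_i=z_i$ outside $T$, so
$$b(N)\ge f(T)+g(N\setminus T)=M.$$
Thus $b$ is a base. For $A\ni i$ we get $b_i\ge g(A)-z(A\setminus i)$, so $b\ge c$. The sum in (c) is therefore at most $b(S)-c(S)\le b(N)-c(N)$. ∎

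## 3 A Core-Selecting Clinching Auction for Polymatroids

The auction has one price clock $t$ that rises continuously from zero. We abbreviate $c_i(z(t))$ to $c_i(t)$ and put
$$U_i(t)=\int_0^t c_i(s)\,ds.$$
A bidder who buys each increase of $c_i$ at the current price has paid $t\,c_i(t)-U_i(t)$ by time $t$. With her remaining budget she could bring her total to $(B_i+U_i(t))/t$.

> **Algorithm 1 (Continuous polyhedral clinching).** Initially all bidders are active.
>
> 1. While bidder $i$ is active, $z_i(t)=(B_i+U_i(t))/t$.
> 2. At $t=v_i$, bidder $i$ exits. Set $x_i=c_i(z)$, lower $z_i$ to $x_i$, and keep it there. She receives $x_i$ and pays $p_i=v_ix_i-U_i(v_i)$.
> 3. Bidders with equal values exit one at a time in index order, and $c$ is recomputed after each exit.

**Lemma 3.1.** *Algorithm 1 is a well-defined auction. Throughout its execution, $z$ is ample and nonincreasing, and $c$ is nondecreasing. The allocation $x$ is a base, $u_i=U_i(v_i)$, and*
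$$R=\int_0^\infty\big(M-c(t)(N)\big)\,dt,\tag{2}$$
*where $c(t)(N)=\sum_i c_i(t)$.*

**Proof.** For $t<\min_i\min\{v_i,B_i/M\}$, every $z_i$ is at least $M$. This forces $c_i=g(\{i\})$ and $z_i=g(\{i\})+B_i/t$, and this vector is ample.

From then on, between exits, rule 1 is equivalent to
$$z_i'=-\frac{z_i-c_i(z)}{t}\qquad\text{for active }i,\tag{3}$$
with the other coordinates constant. The right side is globally Lipschitz in $z$ when $t$ is bounded away from zero. So the solution exists and is unique.

Suppose $A$ contains $k$ active bidders. By (1) and (3), we have $s_A'\ge-k\,s_A/t$, so $t^ks_A$ is nondecreasing between exits. Exits preserve ampleness by Lemma 2.1(a). Hence $z$ is always ample. It follows that $z\ge c$, that $z$ is nonincreasing, and that $c$ is nondecreasing.

After $i$ exits we have $x_i\le c_i\le z_i=x_i$. At the end, therefore, $z=c=x$, which is a base by Lemma 2.1(b).

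The payment rule gives $u_i=U_i(v_i)\ge0$ and
$$p_i=\int_0^\infty(x_i-c_i(t))\,dt\ge0.$$
Summing over $i$ gives (2). Finally, $x_i$ is at most the value of $z_i$ just before the exit, which is $(B_i+U_i(v_i))/v_i$. Hence $p_i\le B_i$. ∎

**Lemma 3.2.** *Algorithm 1 is group strategyproof.*

**Proof.** Compare the true profile $v$ with a report $v'\ne v$. Among the bidders with $v'_i\neq v_i$, choose $i$ to minimize $\tau=\min\{v_i,v_i'\}$, breaking ties by index. The two executions agree until her turn to exit at time $\tau$. Let $\hat c$ be her clinched amount at that moment.

If $v'_i=\tau<v_i$, her utility from the deviation is $U_i(\tau)+(v_i-\tau)\hat c$. This is at most $U_i(v_i)$, because $c_i$ is nondecreasing.

If $v_i=\tau<v'_i$, let $\tilde x_i$ and $\tilde c_i$ refer to the execution on $v'$. Her utility is
$$U_i(\tau)-\int_\tau^{v'_i}\big(\tilde x_i-\tilde c_i(t)\big)\,dt\le U_i(v_i).$$

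In both cases a misreporting member of the coalition fails to gain. ∎

**Bounding a coalition's offer.** For a quantity $y\ge0$, define
$$\Phi_i(y)=\int_0^{v_i}\big(\min\{y,z_i(t)\}-c_i(t)\big)\,dt.$$
The next lemma shows that this one expression accounts for both the bidder's value and her budget.

**Lemma 3.3.** *If $\pi\le B_i$ and $v_iy-\pi\ge u_i$, then $\pi\le\Phi_i(y)$. Equality is possible only if $v_iy-\pi=u_i$.*

**Proof.** If $z_i(t)\ge y$ for all $t<v_i$, then $\Phi_i(y)=v_iy-u_i$, and both claims follow.

Otherwise $z_i(\sigma)<y$ for some $\sigma<v_i$. On $(0,v_i)$ the function $z_i$ is continuous and nonincreasing, and it tends to infinity at zero. So $z_i(\tau)=y$ for some $\tau\in(0,\sigma)$. By rule 1,
$$\Phi_i(y)=\tau y-U_i(\tau)+\int_\tau^{v_i}(z_i-c_i)\,dt=B_i+\int_\tau^{v_i}(z_i-c_i)\,dt.$$
The integrand is nonnegative. By (3), the last integral is at least $\tau(y-z_i(\sigma))>0$. Hence $\pi\le B_i<\Phi_i(y)$. ∎

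**Lemma 3.4.** *For all $y\in P$ and $S\subseteq N$, we have $\sum_{i\in S}\Phi_i(y_i)\le R$.*

**Proof.** At each time $t$, apply Lemma 2.1(c) to $z(t)$ and the set $\{i\in S:v_i>t\}$. Integrate over $t$ and use (2). ∎

Together, these lemmas give our main result.

**Theorem 3.5.** *For every scaled polymatroid and every budget vector, there is a group strategyproof core-selecting auction. For polymatroids, Algorithm 1 is such an auction.*

**Proof.** Suppose that $S$ blocks the outcome of Algorithm 1 with $(y,\pi)$. By Lemmas 3.3 and 3.4,
$$R\le\pi(S)\le\sum_{i\in S}\Phi_i(y_i)\le R.$$
So $\pi(S)=R$, and $\pi_i=\Phi_i(y_i)$ for every $i\in S$. By the equality case of Lemma 3.3, no member of $S$ strictly gains either. This is a contradiction. Group strategyproofness is Lemma 3.2.

For a scaled polymatroid, measure bidder $i$'s quantity as $\gamma_ix_i$ and her value as $v_i/\gamma_i$. Utilities and payments are unchanged. ∎

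## 4 Revenue, Indivisible Goods and Other Applications

### 4.1 Revenue and liquid welfare

The *liquid welfare* of an allocation is $\mathrm{LW}(y)=\sum_i\min\{B_i,v_iy_i\}$ [9].

**Corollary 4.1.** *The outcome of Algorithm 1 satisfies, for every $y\in P$,*
$$R\ge\sum_i\max\big\{0,\ \min\{B_i,\,v_iy_i-u_i\}\big\}.$$
*In particular, $R$ is at least the optimal liquid welfare of the bidders who receive nothing.*

**Proof.** Otherwise the bidders with positive terms block by offering those amounts. A bidder who receives nothing has $u_i=0$. ∎

This also recovers two guarantees known from [16, 18]. Since
$$\min\{B_i,v_iy_i\}\le u_i+\min\{B_i,v_iy_i-u_i\},$$
we get $\mathrm{LW}(y)\le v\cdot x$. Using this inequality only for bidders with $v_ix_i<B_i$, and the bound $B_i$ for the others, gives $\mathrm{LW}(y)\le\mathrm{LW}(x)+R\le2\,\mathrm{LW}(x)$.

### 4.2 Indivisible goods and general ability to pay

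Following [14], replace the budget by a constraint $p_i\le\alpha_i(x_i)$, where $\alpha_i:\mathbb R_+\to\mathbb R_+$ is continuous and concave. Goods may be divisible. Alternatively, as in [16], $f$ is integral and only integer quantities are allowed.

Here the core of Section 2 can be out of reach. With one indivisible item and two bidders of value 2 and budget 1, a loser can always match the revenue and gain. We can still rule out every deal that strictly benefits the seller.

**Theorem 4.2.** *In these settings there is a group strategyproof auction such that, for every feasible $y$ and every $S\subseteq N$,*
$$\sum_{i\in S}\min\{\alpha_i(y_i),\,v_iy_i-u_i\}\le R.\tag{4}$$
*For every $\epsilon>0$, a group strategyproof clock auction with increment $\epsilon$ satisfies (4) up to an additive $2nM\epsilon$.*

**Proof.** *The clock auction.* We use a round-robin clock as in [13, 14]. Bidder $i$ has a price $t_i$ and a running payment $r_i$, both initially zero. Start with $z_i=M$, and give her the initial $c_i(z)$ for free. In round $m=1,2,\dots$, process each active bidder $i$ in turn:

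1. Set $t_i=m\epsilon$.
2. If $t_i\ge v_i$, she exits and $z_i$ is lowered to $c_i$. Otherwise, lower $z_i$ to the largest allowed quantity $w\in[c_i,z_i]$ with
$$r_i+t_i(w-c_i)\le\alpha_i(w).\tag{5}$$
3. Each bidder $j$ buys the resulting increase in $c_j$ at price $t_j$.

By Lemma 2.1, $z$ stays ample, $c_i$ is constant after $i$ exits, and the final allocation is a base. If $f$ is integral and quantities are integers, $z$ and $c$ stay integral.

For an active bidder, the allowed quantities in $[c_i,M]$ that satisfy (5) are exactly those in $[c_i,z_i]$. Indeed, a purchase leaves the left side of (5) unchanged as a function of $w$. A price rise shrinks the solution set, which by concavity remains an interval containing $c_i$. So payments are admissible. All purchases are at prices below $v_i$, so $0\le p_i\le v_ix_i$.

Under a joint misreport that changes the execution, consider the first bidder whose exit decision changes. She either forgoes purchases at prices below her value or adds purchases at prices at least her value. This proves group strategyproofness.

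*The core inequality.* Use superscript $m$ for the end of round $m$, and let $U_i^m=\epsilon\sum_{l=1}^mc_i^l$. Purchases in round $l$ cost $(l-1)\epsilon$ or $l\epsilon$ per unit. Summation by parts gives
$$0\le r_i^m-(m\epsilon\,c_i^m-U_i^m)\le M\epsilon.\tag{6}$$
Taking $m$ large yields $R\ge\epsilon\sum_{l\ge1}(M-c^l(N))$.

Define $m_i$ by $m_i\epsilon<v_i\le(m_i+1)\epsilon$, and put
$$\Psi_i=\epsilon\sum_{l=1}^{m_i}\big(\min\{y_i,z_i^l\}-c_i^l\big).$$
Lemma 2.1(c) gives $\sum_{i\in S}\Psi_i\le R$. There are two cases for each $i$.

- Suppose $y_i\le z_i^{m_i}$. Then $\Psi_i=m_i\epsilon y_i-U_i^{m_i}$. By (6), $u_i\ge v_ic_i^{m_i}-r_i^{m_i}\ge U_i^{m_i}-M\epsilon$. Hence $\Psi_i\ge v_iy_i-u_i-2M\epsilon$.
- Otherwise, let $l\in[1,m_i]$ be the first round with $z_i^l<y_i$. Then $y_i$ violates (5) at the end of round $l$, so (6) gives $\alpha_i(y_i)<l\epsilon y_i-U_i^l+M\epsilon$. Since $z_i\ge c_i$ in all later rounds, $\Psi_i\ge(l-1)\epsilon y_i-U_i^{l-1}\ge\alpha_i(y_i)-2M\epsilon$.

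This proves the approximate statement.

*The exact auction.* Take $\epsilon=1/k$, and take the pointwise limit of these auctions along one fixed nonprincipal ultrafilter on $k$. For each $v$ the outcomes lie in a compact set, so the limit exists. Feasibility and the payment constraints are closed conditions, and the error in (4) vanishes. A strict gain for every member of a coalition in the limit would also occur for some $k$, which is impossible. ∎

## 5 Limitations beyond Polymatroids

For public quantity caps $q\in\mathbb R^n_+$, let $X^q=\{x\in X:x\le q\}$.

**Theorem 5.1 (Characterization).** *For an environment $X$, the following are equivalent.*

*(a) $X$ is a scaled polymatroid.*

*(b) For all caps $q$ and all budgets, $X^q$ has a group strategyproof core-selecting auction.*

*(c) For all caps $q$, there is some budget vector for which $X^q$ has a group strategyproof Pareto-optimal auction.*

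The intersection of a polymatroid with a box $[0,q]$ is a polymatroid [11]. So Theorem 3.5 shows that (a) implies (b), and (b) clearly implies (c).

For the rest of the proof, assume (c). We discard bidders who receive zero throughout $X$, so that $X$ is full-dimensional. The case $n\le1$ is trivial. We first show that $X$ is a polytope, then restrict its facets and edges, and finally construct the scaling.

### 5.1 Small values

Let $h_q(v)=\max_{x\in X^q}v\cdot x$. When the maximizer $x$ is unique, write
$$p^q_i(v)=h_q(0,v_{-i})-v_{-i}\cdot x_{-i}\ge0$$
for the VCG payment.

**Lemma 5.2.** *There are no positive $v,v'$ and nonempty $C\subseteq N$ such that $v$ and $v'$ agree outside $C$, have the same unique maximizer over $X^q$, and satisfy $p_i^q(v')<p_i^q(v)$ for all $i\in C$.*

**Proof.** As observed in [13], the auction from (c) must behave like VCG on a small box $(0,\delta)^n$. We recall the reason. There $p_i\le v_ix_i<B_i$. If $x$ did not maximize welfare, we could move it slightly towards a better point and adjust the payments to keep all utilities fixed. Revenue would rise and the budgets would still hold, contradicting Pareto optimality.

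By truthfulness, $u_i$ is convex in $v_i$ with subgradient $x_i$, and the same is true of $h_q$. Also $u_i\to0$ as $v_i\to0$. Hence $u_i=h_q(v)-h_q(0,v_{-i})$, and the payments are the VCG payments.

By homogeneity, $v$ and $v'$ can be scaled into the box. There they would contradict group strategyproofness. ∎

**Lemma 5.3.** *$X$ is a polytope.*

**Proof.** Let $X_T$ be the set of points of $X$ supported on $T$. It equals $X^q$ for a suitable $q$. We show by induction on $|T|$ that it is a polytope, the case $T=\emptyset$ being trivial.

For almost every positive $v$, the maximizers over $X_T$ and over each $X_{T\setminus i}$ are unique. Let $x$ be the maximizer over $X_T$. Halving the values in $T$ preserves $x$ and halves the payments in $T$. By Lemma 5.2, some $i\in T$ pays zero.

Then $(0,x_{-i})$ maximizes $v$ over $X_{T\setminus i}$, so it is one of finitely many vertices. Moreover, $x_i$ is the largest feasible quantity given $x_{-i}$. Thus $x$ lies in a finite set $V$ that does not depend on $v$. By continuity, $X_T$ and $V$ have the same support function on $\mathbb R^n_+$. So $X_T$ is the downward closure of $\operatorname{conv}V$. ∎

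### 5.2 Facets and edges

Besides the coordinate facets $x_i\ge0$, the polytope $X$ has facets $a\cdot x\le\beta_a$ with $a\ge0$. From now on, "facet" means one of the latter, identified with its normal. Two facets are *adjacent* if they meet in a face of dimension $n-2$.

We call $a$ a *restriction* of $b$ if $a$ is a positive multiple of a vector obtained by setting some coordinates of $b$ to zero, possibly none. This relation is transitive.

**Lemma 5.4.** *If adjacent facets $a$ and $b$ have intersecting supports, then one is a restriction of the other.*

**Proof.** Take $x$ in the relative interior of their common face. Then $x>0$, and no other constraint is tight at $x$. Let $\epsilon>0$ be small. If the lemma fails, one of two cases occurs.

*Case 1: $a_ib_j\ne a_jb_i$ for some $i,j$ in both supports.* Set
$$q=x+\epsilon(e_i+e_j),\qquad v=a+b+\sum_{l\ne i,j}e_l.$$
The vector $v$ is a positive combination of $n$ independent normals of $X^q$ at $x$. So $x$ is the unique maximizer for every $v'$ near $v$.

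Since $a_i,b_i>0$, lowering coordinate $i$ of $q$ by $O(\epsilon)$ gives a point of $X^q$. Hence $p_i^q(v')=\epsilon v'_j$, and symmetrically $p^q_j(v')=\epsilon v'_i$. Lowering $v_i$ and $v_j$ slightly lowers both payments, contradicting Lemma 5.2.

*Case 2: there are $i,j,k$ with $a_i>0=b_i$, $b_j>0=a_j$ and $a_k,b_k>0$.* Normalize so that $a_k=b_k=1$, and set $q=x+\epsilon e_k$. Let
$$v_i=a_i,\qquad v_j=b_j,\qquad v_k=\tfrac32,\qquad v_l=a_l+b_l+1\ \text{ for all other }l.$$
Then $v$ is a positive combination of $a+b$ and the $e_l$ with $l\ne k$. Again $x$ is the unique maximizer for every $v'$ near $v$.

The point $y=x+\epsilon(e_k-e_i/a_i-e_j/b_j)$ lies in $X^q$ and on both facets. It meets the caps in all coordinates other than $i$ and $j$. The vector
$$(0,v'_{-i})-\frac{v'_j}{b_j}\,b$$
vanishes in coordinates $i,j$ and is positive elsewhere. So $y$ maximizes $(0,v'_{-i})$ over $X^q$. This and the symmetric argument give
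$$p_i^q(v')=\epsilon\Big(v'_k-\frac{v'_j}{b_j}\Big),\qquad p_j^q(v')=\epsilon\Big(v'_k-\frac{v'_i}{a_i}\Big).$$
Raising $v_i$ and $v_j$ slightly lowers both payments, again a contradiction. ∎

Say that $j$ is *saturated* at $x\in X$ if some facet $a$ through $x$ has $a_j>0$.

**Lemma 5.5.** *Suppose $j$ is saturated at $x$. Then there is a facet $a^j$ through $x$, with $a^j_j>0$, that has the following property. It is a restriction of every facet $a$ with $a_j>0$ that contains a point $x'$ with $x'_{-j}\ge x_{-j}$.*

**Proof.** Normalize all facets with $a_j>0$ so that $a_j=1$. Let $D$ be the projection of $X$ along coordinate $j$. These facets form the graph of the function
$$\varphi(y)=\min_a\,(\beta_a-a_{-j}\cdot y)$$
on $D$. Their projections subdivide $D$ into full-dimensional cells.

Fix a small $\eta>0$. For each facet $a$ described in the statement, choose $y^a$ in the interior of its cell with $y^a>x_{-j}-\eta\mathbf 1$. Note that $y^a>0$. Next choose a generic $y$ with $\|y-x_{-j}\|_\infty<\eta$ and $0<y<y^a$ for all these $a$.

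Let $a^j$ be the facet whose cell contains $y$. For small $\eta$ this cell also contains $x_{-j}$. Since $x_j=\varphi(x_{-j})$, the facet $a^j$ passes through $x$.

By genericity, the segment from $y$ to $y^a$ changes cells only by crossing transversally between adjacent facets. Suppose it crosses from $a'$ to $a''$. Because $\varphi$ is a minimum,
$$(a''-a')_{-j}\cdot(y^a-y)>0.$$
By Lemma 5.4, one of $a',a''$ is obtained from the other by zeroing coordinates. Since $y^a-y>0$, it is $a'$ that is a restriction of $a''$. By transitivity, $a^j$ is a restriction of $a$. ∎

**Lemma 5.6.** *Every edge of $X$ is parallel to some $e_j$ or to some $e_j-\rho e_k$ with $\rho>0$. In the second case, $j$ and $k$ are saturated in the relative interior of the edge.*

**Proof.** Let $d$ be the direction of the edge and $x$ a relative interior point. The constraints tight at $x$ have common kernel $\mathbb Rd$, and $x_j>0$ whenever $d_j\ne0$. If some $j\in\operatorname{supp}d$ is not saturated, then $e_j$ is in this kernel and we are done.

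Otherwise, choose $j\in\operatorname{supp}d$ so that the facet $a^j$ of Lemma 5.5 has the smallest support. Since $a^j\cdot d=0$, there is $k\ne j$ in $\operatorname{supp}d$ with $a^j_k>0$. By Lemma 5.5, $a^k$ is a restriction of $a^j$. By the choice of $j$, the two are proportional.

Every facet through $x$ that involves $j$ or $k$ therefore has $a^j$ as a restriction. Hence $a^j_ke_j-a^j_je_k$ lies in the kernel and is parallel to $d$. ∎

### 5.3 Proof of the Characterization Theorem

We use Tomizawa's theorem [11, §17]: a polytope whose edges are all parallel to vectors $e_j-e_k$ is the base polytope of a submodular function.

**Proof of Theorem 5.1.** It remains to derive (a). Among the faces of $X$ that are the set of maximizers of a strictly positive vector, choose an inclusion-maximal one $F$. Let $\gamma$ be such a vector for $F$.

*Step 1: the facets containing $F$.* By Lemma 5.6, each edge of $F$ is parallel to some $e_j/\gamma_j-e_k/\gamma_k$. Join $j$ and $k$ whenever this happens. Let $S_1,\dots,S_m$ be the components of the resulting graph on $N$, and let $\gamma^l$ be $\gamma$ with the coordinates outside $S_l$ set to zero. The normal cone $K$ of $F$ spans the space $L=\operatorname{span}\{\gamma^1,\dots,\gamma^m\}$.

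The vectors whose set of maximizers is exactly $F$ form an open subset of $L$. By maximality of $F$, the positive ones also form a relatively closed subset of $L\cap\mathbb R^n_{>0}$. This set is connected, so all of it has maximizer set $F$. Thus $K\supseteq L\cap\mathbb R^n_+$.

No coordinate $x_k$ vanishes identically on $F$. Otherwise $\{k\}$ would be a component, so $F$ would maximize $x_k$, contradicting full dimension. Hence $K$ is generated by nonnegative normals, and $K=L\cap\mathbb R^n_+$. Its extreme rays $\gamma^l$ are therefore facets of $X$ containing $F$.

*Step 2: edges that increase a coordinate stay in $F$.* Let $x$ be a vertex of $F$. Consider an edge of $X$ that starts at $x$ in a direction $d$ with $d_j>0$, and let $j\in S_l$. Since $\gamma\cdot d\le0$, Lemma 5.6 lets us take $d=e_j-\rho e_k$ with $\rho>0$.

Apply Lemma 5.5 at a relative interior point $\bar x$ of the edge. Since $x_{-j}\ge\bar x_{-j}$, the resulting facet $a^j$ is a restriction of $\gamma^l$. It contains the edge, so $a^j\cdot d=0$, and in particular $a^j_k>0$. Thus $(a^j_j,a^j_k)$ is proportional to $(\gamma_j,\gamma_k)$. We conclude that $\gamma\cdot d=0$, so the edge lies in $F$.

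*Step 3: conclusion.* Given $w\ge0$, take a vertex of $F$ that maximizes $w$ over $F$. By Step 2, no edge of $X$ at this vertex improves $w$. So the vertex maximizes $w$ over $X$. It follows that $X$ is the downward closure of $F$.

After multiplying each coordinate $i$ by $\gamma_i$, the face $F$ becomes a base polytope by Tomizawa's theorem. Its submodular function is monotone because $F\subseteq\mathbb R^n_+$. The downward closure of this base polytope is a polymatroid, which proves (a). ∎

### 5.4 The role of the caps

Our argument uses only values for which budgets do not bind, and in that range the caps are necessary. Let $X$ be the downward closure of the convex hull of
$$(1,1,0),\qquad(0,\tfrac12,1),\qquad(1,0,1).$$
The vector $(1,4,3)$ exposes an edge that moves three coordinates, so $X$ is not a scaled polymatroid.

Nevertheless, without budgets, the VCG auction that always selects one of these three points is group strategyproof. A coalition whose members all gain would have to consist of the two bidders served after the deviation. At the three points, respectively:

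- bidder 2 obtains $v_2-v_3$;
- bidder 2 obtains $v_2/2-v_1$;
- bidder 3 obtains $v_3-v_2$.

If $W$ is the optimal welfare, truthful reporting gives bidder 2 utility $W-v_1-v_3$ and bidder 3 utility $W-v_1-v_2$. These are at least as large in each case.

A converse without caps would therefore have to use budgets that bind. We do not know whether an environment that has a group strategyproof Pareto-optimal auction for every budget vector must be a scaled polymatroid.
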